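# A short proof of consistency for Michaelis–Menten estimation from product formation times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and KhudaBukhsh proved that the two Michaelis–Menten parameters can be estimated consistently from a random sample of product formation times. Their proof goes through stochastic calculus and a quantitative propagation of chaos theorem. We give a proof of about one page, using the forward equation of a finite Markov chain, the hypergeometric variance, and an integration by parts. It needs no upper bound on the sample size, and a short addition gives the square-root rate. We also reprove their averaging theorem, and deduce consistency when the data come from the original enzyme network.

## 1. Statement and background

Fix $T>0$ and a compact set $\Theta\subset(0,\infty)^2$. For $\theta=(a,b)\in(0,\infty)^2$ define
$$
h_\theta(y)=\frac{ay}{b+y},\qquad z_\theta'=-h_\theta(z_\theta),\qquad z_\theta(0)=1 .
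$$
Separating variables gives $at=1-z_\theta(t)-b\log z_\theta(t)$. Thus $z_\theta(t)$ is positive and strictly decreasing in $t$, and it is smooth in $(\theta,t)$ by the implicit function theorem. Consequently
$$
f_\theta(t)=\frac{h_\theta(z_\theta(t))}{1-z_\theta(T)},\qquad 0\le t\le T,
$$
is a positive probability density, smooth in $(\theta,t)$.

**The model and estimator of [1].** Let $\theta^*=(a^*,b^*)\in\Theta$, and start with $n$ substrate molecules. Each remaining molecule turns into product at rate $a^*/(b^*+Y(t))$, where $Y(t)$ is the fraction remaining at time $t$. Let $N(t)$ be the number of products formed by time $t$.

Given an integer $k_n\ge1$, we observe $K=\min\{k_n,N(T)\}$ times $t_1,\dots,t_K$. They are drawn uniformly without replacement from the formation times in $[0,T]$. The estimator is any measurable choice of
$$
\hat\theta_n\in\operatorname*{arg\,max}_{\theta\in\Theta}\ \prod_{i=1}^K f_\theta(t_i).
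$$
If $K=0$, every point of $\Theta$ is a maximiser.

**Theorem 1.** *If $k_n\to\infty$, then $\hat\theta_n\to\theta^*$ in probability.*

**Theorem 2.** *There is a constant $C=C(\Theta,\theta^*,T)$ such that, for all $n$ and $k_n$,*
$$
\mathbb E|\hat\theta_n-\theta^*|\le C\min\{k_n,n\}^{-1/2}.
$$

### What was known

Theorem 1 is the main theorem of Ganguly and KhudaBukhsh [1, §4.3]. They prove it under the additional hypothesis $k_n\le\alpha(1-z_{\theta^*}(T))n$ for some $\alpha<1$. Their likelihood is modelled on dynamic survival analysis [2]. I know of no other proof. Theirs has five stages:

1. $L^p$ bounds for a system of Poisson-driven equations, from the Burkholder–Davis–Gundy and Grönwall inequalities.
2. Quantitative propagation of chaos for the sampled times, using sixth moments.
3. Convergence of the sample's empirical measure in the bounded Lipschitz metric.
4. A uniform law of large numbers for the log-likelihood.
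5. Identification of the subsequential limits of $\hat\theta_n$.

The particle system is a surrogate for a multistage enzyme network, motivated by an averaging theorem [1, §3.1]. For a single intermediate complex, that theorem appears in [3]. Consistency is proved in [1] only for the surrogate. Ganguly and Kang [4] treat data from a full network, but for a different network and for observations of its slow species.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It rests on three observations.

- The sampled times need not be shown to be nearly independent. Given all the formation times, they are an ordinary urn sample.
- The error of the estimator is controlled by one scalar, the area between two distribution functions. Estimates at fixed times therefore suffice.
- Since $h_\theta$ is increasing, the required fixed-time estimate follows from the sign of one derivative.

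The removal of the upper bound on $k_n$, Theorem 2, and the extension to the full network (Corollary 4) go beyond [1]. Sections 3 and 4 are not needed for Theorem 1, and no result of [1] is used anywhere.

The individual tools are classical. Comparing likelihoods through the Kullback–Leibler divergence goes back to Wald [5]. Armbruster and Beck [6] derive mean-field limits from moment equations. Identifying $\theta$ from two derivatives at $t=0$ is an idea of [1].

## 2. Proof of Theorem 1

Write $h,z,f$ for the functions at $\theta^*$, and $k$ for $k_n$. Put $\Phi=1-z$, so that $F(t)=\Phi(t)/\Phi(T)$ is the distribution function of $f$. Let $G$ be the empirical distribution function of the sample, with $G=0$ if $K=0$. Set
$$
\Delta=\int_0^T|G(t)-F(t)|\,dt,\qquad e_n=\sup_{t\le T}\mathbb E\Big|\frac{N(t)}n-\Phi(t)\Big| .
$$

**Step 1: counting.** The process $Y=1-N/n$ is a finite Markov chain that jumps by $-1/n$ at rate $nh(Y)$. The forward equation gives
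$$
\frac d{dt}\mathbb E(Y-z)^2=-2\,\mathbb E\big[(Y-z)(h(Y)-h(z))\big]+\frac{\mathbb E h(Y)}n,
\qquad \frac d{dt}\mathbb EY=-\mathbb Eh(Y).
$$
Since $h$ is increasing, $\mathbb E[(Y-z)^2+Y/n]$ is nonincreasing. It starts at $1/n$, so
$$
e_n\le n^{-1/2}. \tag{1}
$$

**Step 2: sampling.** Fix $t\le T$ and put $R=N(t)/N(T)$, with $R=0$ if $N(T)=0$. Condition on all the formation times. If $N(T)\le k$, then $G(t)=R$. Otherwise $kG(t)$ is hypergeometric, with mean $kR$ and variance at most $kR(1-R)\le k/4$. Hence $\mathbb E|G(t)-R|\le1/(2\sqrt k)$.

Moreover $0\le R\le1$ and $RN(T)=N(t)$, so
$$
\Phi(T)\,(R-F(t))=\Big(\frac{N(t)}n-\Phi(t)\Big)-R\Big(\frac{N(T)}n-\Phi(T)\Big)
$$
and $\mathbb E|R-F(t)|\le 2e_n/\Phi(T)$. Adding the two bounds and integrating over $t$ gives
$$
\mathbb E\Delta\le\frac{T}{2\sqrt k}+\frac{2Te_n}{\Phi(T)}. \tag{2}
$$

**Step 3: the density determines the parameter.** Define
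$$
s_\theta(t)=-\partial_t\log f_\theta(t)=h_\theta'(z_\theta(t))=\frac{ab}{(b+z_\theta(t))^2}\in(0,a/b].
$$
Then $(1/s_\theta)'=-2z_\theta/b$. Evaluating at $t=0$ gives
$$
b=\frac{2s_\theta(0)^2}{s_\theta'(0)},\qquad a=s_\theta(0)\,\frac{(1+b)^2}{b}. \tag{3}
$$
So $f_\theta\ne f$ whenever $\theta\neq\theta^*$. By Jensen's inequality, the continuous function
$$
D(\theta)=\int_0^T f\log\frac f{f_\theta}\,dt
$$
is therefore strictly positive for $\theta\ne\theta^*$.

**Step 4: the likelihood.** Suppose $K\ge1$, and let $\varphi=\log(f_{\hat\theta_n}/f)$. By maximality, $\int\varphi\,dG\ge0$. Both $dG$ and $dF$ are probability measures on $[0,T]$, so integration by parts gives
$$
D(\hat\theta_n)=-\int\varphi\,dF\le\int\varphi\,d(G-F)
=\int_0^T(s_{\hat\theta_n}-s_{\theta^*})(G-F)\,dt. \tag{4}
$$
In particular, $D(\hat\theta_n)\le L\Delta$, where $L=\max_\Theta a/b$.

Given $\varepsilon>0$, compactness provides $d>0$ such that $D(\theta)\ge d$ for all $\theta\in\Theta$ with $|\theta-\theta^*|\ge\varepsilon$. On the event $|\hat\theta_n-\theta^*|\ge\varepsilon$, either $\Delta\ge d/L$, or $K=0$ and $\Delta=\int_0^TF\,dt>0$. Markov's inequality, (1) and (2) now give
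$$
\mathbb P(|\hat\theta_n-\theta^*|\ge\varepsilon)\le\frac{\mathbb E\Delta}{\min\{d/L,\ \int_0^TF\,dt\}}\longrightarrow0. \qquad\blacksquare
$$

## 3. Proof of Theorem 2

The function $D$ is smooth on $(0,\infty)^2$ and attains its minimum, zero, at $\theta^*$. For $v\in\mathbb R^2$, let $\partial_v$ denote differentiation with respect to $\theta$ in direction $v$, evaluated at $\theta^*$. Differentiating $\int f_\theta\,dt=1$ twice gives
$$
\partial_v^2D=\int_0^T(\partial_v\log f_\theta)^2f\,dt.
$$
Suppose this vanishes. Then $\partial_v\log f_\theta(t)=0$ for all $t\in[0,T]$, so $\partial_vs_\theta(0)=\partial_vs'_\theta(0)=0$. By (3), $\theta$ is a smooth function of $(s_\theta(0),s_\theta'(0))$, and the chain rule forces $v=0$.

The Hessian of $D$ at $\theta^*$ is thus positive definite. Together with Step 3 and compactness, this gives $c>0$ such that
$$
D(\theta)\ge c|\theta-\theta^*|^2\qquad(\theta\in\Theta).
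$$
Smoothness on a compact rectangle containing $\Theta$ gives $\sup_{t\le T}|s_\theta(t)-s_{\theta^*}(t)|\le C_1|\theta-\theta^*|$. For $K\ge1$, inequality (4) therefore yields $c|\hat\theta_n-\theta^*|^2\le C_1|\hat\theta_n-\theta^*|\Delta$, and so
$$
|\hat\theta_n-\theta^*|\le C_2\Delta. \tag{5}
$$
This also holds for $K=0$ if we take $C_2\ge\operatorname{diam}\Theta/\int_0^TF\,dt$. Now apply (1) and (2). $\blacksquare$

Inequality (5) is deterministic, and (2) uses only the sampling scheme. The dynamics entered solely through (1). To treat the full network, we need only replace that estimate.

## 4. The full enzyme network

Consider the network
$$
S+E\rightleftharpoons C_1\rightleftharpoons\cdots\rightleftharpoons C_r\longrightarrow P+E
$$
with a fixed number $J\ge1$ of enzyme molecules and positive rate constants $\kappa_{\pm1},\dots,\kappa_{\pm r},\kappa_P$.

Let $S(t)$ and $P(t)$ be the substrate and product counts, and now put $Y=S/n$ and $N=P-P(0)$. Let $X(t)$ list the counts of $E,C_1,\dots,C_r$. It takes values in the finite set
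$$
\mathbb B=\{x\in\mathbb Z_{\ge0}^{r+1}:x_0+\dots+x_r=J\}.
$$
In the scaling of [1], when $(X,Y)=(x,y)$ the reactions have these rates:

| Reaction | Rate |
|---|---|
| $S+E\to C_1$ | $n\kappa_1yx_0$ |
| $C_{i-1}\to C_i$, for $2\le i\le r$ | $n\kappa_ix_{i-1}$ |
| reverse step out of $C_i$, for $1\le i\le r$ | $n\kappa_{-i}x_i$ |
| $C_r\to P+E$ | $n\kappa_Px_r$ |

Define positive numbers $w_r,\dots,w_0$ by
$$
\kappa_Pw_r=1,\qquad \kappa_iw_{i-1}-\kappa_{-i}w_i=1\quad(i=r,\dots,1). \tag{6}
$$
With $W=w_1+\dots+w_r$, set
$$
p(y)=\frac{(w_0,\,yw_1,\dots,yw_r)}{w_0+yW},\qquad
\theta^*=\Big(\frac JW,\frac{w_0}W\Big),\qquad h=h_{\theta^*}.
$$
Let $\pi_y$ be the multinomial law on $\mathbb B$ with $J$ trials and probabilities $p(y)$.

These agree with the quantities in [1]. Indeed, equating the left sides of consecutive equations in (6) shows that the ratios $w_{i-1}/w_i$, $2\le i\le r$, satisfy the recursion defining their $a_i$. Their constants $(c_1,c_2,c_3)$ are then $(W,w_0,1)/w_1$.

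For a process $U$, write $\|U\|=\mathbb E\sup_{t\le T}|U(t)|$.

**Theorem 3.** *Let $S(0)$ and $P(0)$ be deterministic, with $Y(0)\to y_0\ge0$, and let $X(0)$ be arbitrary. Let $z'=-h(z)$ with $z(0)=y_0$, and put $\varepsilon_n=n^{-1/2}+|Y(0)-y_0|$. Then, for every $g:\mathbb B\to\mathbb R$,*
$$
\|Y-z\|+\Big\|\frac Nn-(y_0-z)\Big\|+\Big\|\int_0^{\cdot}\big[g(X(t))-\pi_{z(t)}(g)\big]dt\Big\|=O(\varepsilon_n).
$$

This contains the averaging theorem of [1]. If $P(0)/n\to q_0$, then $(S,P)/n\to(z,\,q_0+y_0-z)$ uniformly on $[0,T]$, in probability. Taking $g$ to be the indicator of each state shows that the occupation measure $\delta_{X(t)}(dx)\,dt$ converges weakly to $\pi_{z(t)}(dx)\,dt$, in probability.

The proof uses the standard corrector method [7, 8, 9] in place of the tightness and limit identification arguments of [1].

**Proof.** We use Dynkin's formula in the following form. Let $\xi$ be a finite Markov chain with generator $A$ and total jump rate at most $\lambda$. Suppose each jump changes the function $u$ by at most $\delta$. Then
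$$
M(t)=u(\xi(t))-u(\xi(0))-\int_0^tAu(\xi(\tau))\,d\tau
$$
is a martingale with $\mathbb EM(T)^2\le\delta^2\lambda T$. By Doob's inequality,
$$
\|M\|\le2\delta\sqrt{\lambda T}. \tag{7}
$$

The quantity $S+P+X_1+\dots+X_r$ is conserved. So our chain is finite for each $n$, and
$$
|Y-Y(0)+N/n|\le J/n. \tag{8}
$$
In particular, $Y$ and $z$ stay in a compact interval $I\subset[0,\infty)$ independent of $n$, and the total jump rate is $O(n)$.

*The frozen chain.* Let $B_y$ be the generator on $\mathbb B$ obtained by fixing $y$ and dividing the rates by $n$. It describes $J$ independent enzymes moving on the cycle $0,1,\dots,r,0$. By (6), under $p(y)$ the net flux across every edge of this cycle equals $y/(w_0+yW)$. So $p(y)$ is stationary for one enzyme, $\pi_y$ is stationary for $B_y$, and
$$
\pi_y(\kappa_Px_r)=\frac{Jy}{w_0+yW}=h(y). \tag{9}
$$

*The corrector.* The state with all enzymes free is reachable from every state, even when $y=0$. By the maximum principle, a solution of $B_yu=0$ attains both its maximum and its minimum there, and so is constant.

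Let $\Pi_yu$ be the constant function $\pi_y(u)$. If $(B_y+\Pi_y)u=0$, applying $\pi_y$ gives $\pi_y(u)=0$. Then $B_yu=0$, and hence $u=0$. We may therefore define $u_y=(B_y+\Pi_y)^{-1}g$. Applying $\pi_y$ to $(B_y+\Pi_y)u_y=g$ gives $\pi_y(u_y)=\pi_y(g)$, whence
$$
B_yu_y=g-\pi_y(g).
$$
By Cramer's rule, $u_y$ is smooth in $y$, so it is bounded and Lipschitz on $I$.

Each reaction changes $y$ by at most $1/n$. The generator of the full chain therefore sends the function $(x,y)\mapsto u_y(x)$ to $n[g(x)-\pi_y(g)]+O(1)$, uniformly in the state. Applying (7) and dividing by $n$ gives
$$
\Big\|\int_0^\cdot\big[g(X)-\pi_Y(g)\big]dt\Big\|=O(n^{-1/2}). \tag{10}
$$

*Conclusion.* Applying (7) to the product count gives $\|N/n-\int_0^\cdot\kappa_PX_r\,dt\|=O(n^{-1/2})$. By (9), and (10) with $g(x)=\kappa_Px_r$,
$$
\Big\|\frac Nn-\int_0^\cdot h(Y)\,dt\Big\|=O(n^{-1/2}).
$$
Combining this with (8), we obtain
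$$
Y-z=-\int_0^\cdot[h(Y)-h(z)]\,dt+\eta,\qquad\|\eta\|=O(\varepsilon_n).
$$
Since $h$ is Lipschitz, Grönwall's inequality gives $\|Y-z\|=O(\varepsilon_n)$. The bound for $N/n$ follows from (8). The last bound follows from (10), because $y\mapsto\pi_y(g)$ is Lipschitz on $I$. $\blacksquare$

**Corollary 4.** *In the setting of Theorem 3, suppose $y_0=1$ and $\theta^*\in\Theta$. Compute $\hat\theta_n$ as in Section 1, sampling from the product formation times of the full network. Then*
$$
\mathbb E|\hat\theta_n-\theta^*|=O\big(k_n^{-1/2}+n^{-1/2}+|Y(0)-1|\big).
$$
*In particular, $\hat\theta_n$ is consistent whenever $k_n\to\infty$.*

**Proof.** Theorem 3 gives $e_n=O(\varepsilon_n)$. Apply (2) and (5). $\blacksquare$
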